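\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{\mathrm{i}}

\title{A short proof of the convergence rates for\\ deformed rectangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tilde S$ be the sum of an $M\times N$ white noise matrix and a signal of fixed rank, with $M$ comparable to $N$. Ding obtained the limits and convergence rates of the singular values and vectors of $\tilde S$, down to the scale of the phase transition. We give a short proof of these results. It starts from the same estimates on the noise, and treats outlier and non-outlier singular vectors with one $r\times r$ matrix inequality, where $r$ is the rank. The non-overlapping condition turns out to be unnecessary.
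\end{abstract}

\section{Introduction}

To recover a low rank matrix from a noisy observation, one has to know how far the noise moves its singular values and vectors. The standard model is the real $M\times N$ matrix
\begin{equation}\label{model}
\tilde S=X+UDV^*,\qquad D=\diag(d_1,\dots,d_r),
\end{equation}
where $X$ is the noise and $UDV^*$ is the signal. The matrices $U=(u_1,\dots,u_r)$ and $V=(v_1,\dots,v_r)$ have orthonormal columns. All of $U,D,V$ are deterministic and may depend on $N$.

\begin{assm}\label{assm}
The rank $r$ and a small constant $\tau>0$ are fixed, and
\[
c:=N/M\in[\tau,\tau^{-1}],\qquad \tau^{-1}\ge d_1>\dots>d_r>0 .
\]
The entries $x_{ij}$ of $X$ are i.i.d., with $\mathbb Ex_{ij}=0$, $\mathbb Ex_{ij}^2=1/N$ and $\mathbb E|\sqrt Nx_{ij}|^l\le C_l$ for every $l\in\mathbb N$.
\end{assm}

Let $K=\min\{M,N\}$. We write $\lambda_1\ge\dots\ge\lambda_K$ and $\mu_1\ge\dots\ge\mu_K$ for the squared singular values of $X$ and $\tilde S$, and $\tilde u_k,\tilde v_k$ for the left and right singular vectors of $\tilde S$. The $\lambda_k$ follow the Marchenko--Pastur law, whose edges are $\lambda_\pm=(1\pm c^{-1/2})^2$.

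The model has a phase transition of the kind discovered in \cite{BBP}. Benaych-Georges and Nadakuditi \cite{BGN} showed that a spike $d_k>c^{-1/4}$ produces an outlier, and computed the limits of $\mu_k$, $\langle u_k,\tilde u_k\rangle^2$ and $\langle v_k,\tilde v_k\rangle^2$. Ding \cite[Theorems 2.2 and 2.3]{Ding} obtained rates that remain valid when the spikes approach the threshold or one another, together with bounds on the non-outlier singular vectors. These two theorems are our subject.

Ding's proof adapts \cite{KY13} and \cite{BKYY}, and has three parts. The singular values are located by a determinant equation, Rouch\'e's theorem and a continuity argument in $D$. The outlier vectors are studied by integrating a second order resolvent expansion over the boundary of a union of discs. Each term has its own estimate, and a non-overlapping condition is imposed on the spikes. The non-outlier vectors require another expansion. Related results for other noise models are in \cite{DY,SW}. For covariance models the non-overlapping condition is removed in \cite{BKYY,DY}, by a further argument on top of the one above. The recent paper \cite{Shm} handles growing rank by inertia counting and contour integrals. It stays at a fixed distance from the bulk, so it covers neither the rates near the threshold nor the non-outlier vectors.

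We now describe our argument. It concerns a single $r\times r$ matrix,
\begin{equation}\label{defF}
F(z):=V^*(\tilde S^*\tilde S-z)^{-1}V .
\end{equation}
After the substitution $z=(w+1)(w+c^{-1})/w$, the local law for $X$ says that
\[
F(z)^{-1}\approx(1+1/w)(D^2-w).
\]
The error here is that of the local law, with no small denominator. This is the reason to work with $F^{-1}$ instead of expanding $F$. For real $z$, the signs of the eigenvalues of $F^{-1}$ locate the outliers. For complex $z$, we conjugate the spectral decomposition of $\im F$ by $F^{-1}$ and obtain
\begin{equation}\label{introkey}
\|(D^2-w)V^*\tilde v_k\|^2\lesssim|\mu_k-z|^2\,\frac{\im w}{\im z}.
\end{equation}
One choice of $w$ for each $k$ then bounds all the overlaps $\langle v_i,\tilde v_k\rangle$, whether or not $\mu_k$ is an outlier and however close the spikes are. These bounds give every assertion about the singular vectors except the one that identifies the limiting overlap. For that we integrate the leading term of $F$ over one circle, which we are free to place far from all the spikes.

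Several ingredients are borrowed. Locating outliers by counting the eigenvalues of a small Hermitian matrix appears in \cite{KY14,Huang}, and for rectangular matrices in \cite{Shm}. Bounding eigenvector components by the imaginary part of a resolvent is a standard device in the theory of local laws. The spectral scale \eqref{eta} is that of \cite[Section 6]{BKYY}. The contour representation of a spectral projection, and the idea of comparing an index set with a more convenient one, are both used in \cite[Section 5]{BKYY}. Our contributions are the following.

\medskip
\noindent(i). We prove \eqref{introkey} and use it to reverse the usual order of the argument, so that individual vectors come first and projections second. The term-by-term analysis of resolvent expansions disappears, as do the contours adapted to the gaps between spikes.

\smallskip
\noindent(ii). We obtain Ding's two theorems without the non-overlapping condition, and need no extra step to remove it.

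\medskip
The only probabilistic results we quote are the local law and the eigenvalue rigidity for the pure noise $X$, from \cite{KY17,BEKYY}. They make no reference to the deformed matrix, and \cite{Ding} quotes them as well.

Section \ref{sec:main} states the theorems. Section \ref{sec:tools} contains the quoted estimates and three deterministic lemmas, and Section \ref{sec:proofs} proves the theorems.

\medskip
\noindent{\bf Conventions.} We write $a\lesssim a'$ or $a=O(a')$ if $|a|\le Ca'$ with $C$ depending only on $r$ and $\tau$, and $a\asymp a'$ if $a\lesssim a'\lesssim a$. Matrices are measured in the operator norm. The conjugate transpose of $T$ is $T^*$, and $\im T=(T-T^*)/2\ii$. The number of positive eigenvalues of a symmetric matrix or quadratic form is denoted by $n_+$. Throughout, $N$ is large in terms of all the fixed constants.

\section{Main results}\label{sec:main}

Fix constants $0<\epsilon_1<\epsilon_0<1/3$ and $D_1>0$. Set
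\[
\delta_i:=d_i-c^{-1/4},\qquad \mathcal O:=\{i:\delta_i\ge N^{-1/3+\epsilon_0}\}=\{1,\dots,k^+\},
\]
and
\[
p(d):=\frac{(d^2+1)(d^2+c^{-1})}{d^2},\qquad
a_1(d):=\frac{d^4-c^{-1}}{d^2(d^2+c^{-1})},\qquad
a_2(d):=\frac{d^4-c^{-1}}{d^2(d^2+1)} .
\]

\begin{thm}\label{thm:values}
Under Assumption \ref{assm}, with probability at least $1-N^{-D_1}$,
\begin{align}
|\mu_k-p(d_k)|&\le N^{-1/2+\epsilon_1}\delta_k^{1/2}, && 1\le k\le k^+,\label{val1}\\
|\mu_k-\lambda_+|&\le N^{-2/3+3\epsilon_0}, && k^+<k\le r.\label{val2}
\end{align}
\end{thm}

For $A\subset\mathcal O$, define
\[
\mathbf P_l:=\sum_{k\in A}\tilde u_k\tilde u_k^*,\qquad
\mathbf P_r:=\sum_{k\in A}\tilde v_k\tilde v_k^*,\qquad
\nu_i:=\begin{cases}\min_{k\notin A}|d_i-d_k|,& i\in A,\\ \min_{k\in A}|d_i-d_k|,& i\notin A,\end{cases}
\]
where the indices run over $\{1,\dots,r\}$ and $\min\emptyset=\infty$. Let
\[
R(i,j,A,N):=\frac1{\sqrt N}\bigg[\frac{\mathbf 1(i,j\in A)}{\delta_i^{1/2}+\delta_j^{1/2}}
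+\frac{\mathbf 1(i\in A,j\notin A)\,\delta_i^{1/2}}{|d_i-d_j|}
+\frac{\mathbf 1(i\notin A,j\in A)\,\delta_j^{1/2}}{|d_i-d_j|}\bigg]+\frac1{N\nu_i\nu_j},
\]
where a term is omitted if its indicator vanishes. We call an index $k\le K$ \emph{admissible} if $k\le(1-\tau)K$ or $|c-1|\ge\tau$.

\begin{thm}\label{thm:vectors}
Under Assumption \ref{assm}, the following hold with probability at least $1-N^{-D_1}$. For all $A\subset\mathcal O$ and $i,j\le r$,
\begin{align}
|\langle u_i,\mathbf P_lu_j\rangle-\mathbf 1(i=j\in A)\,a_1(d_i)|&\le N^{\epsilon_1}R(i,j,A,N),\label{left}\\
|\langle v_i,\mathbf P_rv_j\rangle-\mathbf 1(i=j\in A)\,a_2(d_i)|&\le N^{\epsilon_1}R(i,j,A,N).\label{right}
\end{align}
For all $i\le r$ and all admissible $k>k^+$,
\begin{equation}\label{non}
\langle u_i,\tilde u_k\rangle^2+\langle v_i,\tilde v_k\rangle^2\le\frac{N^{4\epsilon_0}}{N\big(\delta_i^2+(k/N)^{2/3}\big)} .
\end{equation}
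\end{thm}

\begin{rem}
These statements contain \cite[Theorems 2.2 and 2.3]{Ding}. There it is also assumed that $\nu_i\ge\delta_i^{-1/2}N^{-1/2+\epsilon_0}$. The factor $1/\nu_i$ in $R$ is replaced there by the larger $1/\nu_i+\mathbf 1(i\in A)/\delta_i$, and likewise for $j$. On the right of \eqref{non}, $k$ is replaced by the smaller $\min\{k,K+1-k\}$.

We have made three conventions of \cite{Ding} explicit. First, the bound $d_1\le\tau^{-1}$ is imposed there in the course of the proof, in (5.2). Second, singular vectors are defined only for $k\le K$, so this is the full range of indices when $c\ne1$. Third, $c$ is the ratio $N/M$ and not its limit. No rate can hold with the limit if $N/M$ converges arbitrarily slowly. If $N/M$ is within $O(N^{-2/3})$ of its limit, either may be used, since $p$, $a_1$, $a_2$ at the outlier spikes, as well as $\lambda_+$ and $\delta_i$, change only by $O(N^{-2/3})$.
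\end{rem}

\begin{exam}
For $A=\{i\}\subset\mathcal O$ and $j\ne i$, the estimate \eqref{right} gives
\[
|\langle v_i,\tilde v_i\rangle^2-a_2(d_i)|\le N^{\epsilon_1}\Big(\frac1{\sqrt{N\delta_i}}+\frac1{N\nu_i^2}\Big),
\qquad \langle v_j,\tilde v_i\rangle^2\le\frac{N^{\epsilon_1}}{N(d_i-d_j)^2}.
\]
\end{exam}

\section{Basic tools}\label{sec:tools}

Put $b:=c^{-1/2}$ and
\[
q(w):=\frac{(w+1)(w+b^2)}{w}=w+\frac{b^2}w+1+b^2,\qquad\text{so that}\quad p(d)=q(d^2).
\]
This Joukowsky map is a conformal bijection from $\{|w|>b\}$ onto $\mathbb C\setminus[\lambda_-,\lambda_+]$. From now on $z=E+\ii\eta$ and $w$ are always related by $z=q(w)$, $|w|>b$. We have
\begin{equation}\label{qfacts}
z-\lambda_+=\frac{(w-b)^2}{w},\qquad \eta=\Big(1-\frac{b^2}{|w|^2}\Big)\im w,\qquad q'(w)=1-\frac{b^2}{w^2}.
\end{equation}
If $\im w>0$ then $0<\arg w<\arg(w-b)<\pi$, and so $\arg(z-\lambda_+)=2\arg(w-b)-\arg w$. By conjugation and continuity it follows that
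\begin{equation}\label{arg}
|\arg(z-\lambda_+)|\le2|\arg(w-b)|
\end{equation}
whenever $|w|>b$. If $|z|\asymp1$, then $|w|\asymp1$, and also $|1+w|\asymp1$ because $(1+w)(w+b^2)=zw$.

The function $m(z):=-1/(1+w)$ maps the upper half-plane to itself and solves $z=-1/m+c^{-1}/(1+m)$. It is therefore the Stieltjes transform of the Marchenko--Pastur law $\varrho$ of $X^*X$, which has density $\sqrt{(\lambda_+-x)(x-\lambda_-)}/(2\pi x)$ on $(\lambda_-,\lambda_+)$. Define $\gamma_k\in[\lambda_-,\lambda_+]$ by $\varrho((\gamma_k,\infty))=k/N$. The form of the density gives
\begin{equation}\label{gamma}
\lambda_+-\gamma_k\asymp(k/N)^{2/3}\quad(k\le K),\qquad \gamma_k\asymp1\quad(k\le(1-\tau/2)K).
\end{equation}
Finally, let
\[
G(z):=\begin{pmatrix}-I_M&X\\X^*&-zI_N\end{pmatrix}^{-1},\qquad
\Pi(z):=\begin{pmatrix}-(1+m)^{-1}I_M&0\\0&mI_N\end{pmatrix},\qquad
\mathbf U:=\begin{pmatrix}U&0\\0&V\end{pmatrix},
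\]
and $\varphi:=N^{\epsilon_1/7}$. The lower right block of $G(z)$ is $(X^*X-z)^{-1}$.

\begin{lem}[Estimates on the noise \cite{KY17,BEKYY}]\label{lem:noise}
Fix $\omega>0$ and $D_2>0$. The following hold with probability at least $1-N^{-D_2}$.

\smallskip\noindent
{\rm(a)} For all $z$ with $\omega\le E\le\omega^{-1}$ and $|\eta|\le\omega^{-1}$, we have $\|\mathbf U^*(G(z)-\Pi(z))\mathbf U\|\le\psi$, where we may take
\begin{align}
\psi&=\varphi\bigg(\sqrt{\frac{\im m}{N\eta}}+\frac1{N\eta}\bigg)&&\text{if }\eta\ge\varphi/N,\label{in}\\
\psi&=\varphi N^{-1/2}\kappa^{-1/4}&&\text{if }\kappa:=\operatorname{dist}(E,[\lambda_-,\lambda_+])\ge\varphi^2N^{-2/3}.\label{out}
\end{align}
{\rm(b)} We have $|\lambda_k-\gamma_k|\le\varphi N^{-2/3}$ for $k\le(1-\tau/2)K$, and for all $k\le K$ if $|c-1|\ge\tau$.
\end{lem}

Part (a) is \cite[Theorems 3.6 and 3.7]{KY17} with identity population covariance, applied to the $2r$ columns of $\mathbf U$. Part (b) is \cite[Theorem 2.10]{BEKYY}. As usual, (a) holds for all $z$ simultaneously by a net argument, and \eqref{out} extends to $\eta\le0$ by continuity and conjugation; see \cite[Remarks 2.6 and 2.7]{BEKYY}.

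We work on this event, with $\omega$ small in terms of $\tau$. Everything that follows is deterministic. In the next three lemmas, $z$ and $\psi$ are as in Lemma \ref{lem:noise}(a). Note that $\psi\le1/\varphi$ in case \eqref{out}.

\begin{lem}\label{lem:F}
Suppose that $\psi\lesssim1/\varphi$ and $z\notin\{\mu_1,\dots,\mu_K\}$. Then $F(z)$ is invertible and
\begin{equation}\label{Finv}
F(z)^{-1}=(1+1/w)(D^2-w)+O(\psi).
\end{equation}
\end{lem}

\begin{proof}
Define $\tilde G$ like $G$, with $\tilde S$ in place of $X$. Then $\tilde G^{-1}=G^{-1}+\mathbf U\mathbf D\mathbf U^*$, where $\mathbf D=\left(\begin{smallmatrix}0&D\\D&0\end{smallmatrix}\right)$. By the resolvent identity, $g:=\mathbf U^*G\mathbf U$ and $\tilde g:=\mathbf U^*\tilde G\mathbf U$ satisfy $g=(I+g\mathbf D)\tilde g$. The diagonal entries of $\Pi$ have modulus $\asymp1$, so $g$ is invertible by Lemma \ref{lem:noise}(a), and
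\[
\tilde g^{-1}=g^{-1}+\mathbf D=\begin{pmatrix}-\frac w{1+w}I_r&D\\D&-(1+w)I_r\end{pmatrix}+O(\psi).
\]
Now $F$ is the lower right block of $\tilde g$. Hence it is the inverse of the Schur complement of the upper left block of $\tilde g^{-1}$. This complement is $-(1+w)+(1+1/w)D^2+O(\psi)$.
\end{proof}

On the real axis, $F$ counts singular values.

\begin{lem}\label{lem:count}
Suppose that $z\notin\{\mu_1,\dots,\mu_K\}$ is real, that \eqref{out} applies, and that $w>-1$. Then
\[
\#\{k:\mu_k>z\}=\#\{k:\lambda_k>z\}+n_+(F(z)).
\]
\end{lem}

\begin{proof}
Let $Q$ be a real symmetric matrix such that $Q$ and $V^*Q^{-1}V$ are invertible. Every vector of $\mathbb R^N$ is uniquely of the form $s+Q^{-1}Vt$ with $s\in\ker V^*$ and $t\in\mathbb R^r$. On this vector the quadratic form of $Q$ equals $s^*Qs+t^*V^*Q^{-1}Vt$. By Sylvester's law of inertia,
\[
n_+(Q)=n_+(Q|_{\ker V^*})+n_+(V^*Q^{-1}V).
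\]
Apply this to $Q=\tilde S^*\tilde S-z$ and to $Q=X^*X-z$. The first term on the right is the same for both, since $\tilde S=X$ on $\ker V^*$. For the second choice, $V^*Q^{-1}V=-(1+w)^{-1}+O(\psi)$ is negative definite. Subtracting the two identities proves the claim.
\end{proof}

Off the real axis, $F$ bounds singular vectors. This is the key step.

\begin{lem}\label{lem:key}
Suppose that $\eta>0$ and $\psi\lesssim\varphi^{-1}\im w$. Then for every $k\le K$,
\[
\|(D^2-w)V^*\tilde v_k\|^2\lesssim|\mu_k-z|^2\,\frac{\im w}{\eta}.
\]
\end{lem}

\begin{proof}
Put $x=V^*\tilde v_k$ and $T=F(z)^{-1}$. Keeping one term in the spectral decomposition of $\tilde S^*\tilde S$ gives the matrix inequality $\eta|\mu_k-z|^{-2}xx^*\le\im F$. Multiply it by $T$ on the left and by $T^*$ on the right. Since $T(\im F)T^*=-\im T$, we get
\[
\frac{\eta}{|\mu_k-z|^2}\,\|Tx\|^2\le\|\im T\|\lesssim\im w ,
\]
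where the last step uses \eqref{Finv}. Moreover $\|(D^2-w)x\|\ge\|x\|\im w\gtrsim\varphi\psi\|x\|$. The error term of \eqref{Finv} is therefore negligible in $Tx$, and $\|Tx\|\asymp\|(D^2-w)x\|$.
\end{proof}

We use two more elementary facts. Since the signal has rank $r$, Weyl's inequalities give
\begin{equation}\label{interlace}
\mu_k\ge\lambda_{k+r}\quad(k\le K-r),\qquad \mu_k\le\lambda_{k-r}\quad(r<k\le K).
\end{equation}
Also, the \emph{transposed model} $\sqrt c\,\tilde S^*$ satisfies Assumption \ref{assm} with $M$ and $N$ exchanged and with $(c,d_i,\tau)$ replaced by $(c^{-1},\sqrt c\,d_i,\tau^2)$. This change multiplies $\delta_i$ and $\nu_i$ by $\sqrt c$, exchanges left and right singular vectors, and turns $a_2$ into $a_1$. We assume that the event of Lemma \ref{lem:noise} holds for both models. Our proofs use the threshold in the definition of $\mathcal O$ only up to constant factors, so it suffices to treat the right singular vectors.

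\section{Proofs of Theorems \ref{thm:values} and \ref{thm:vectors}}\label{sec:proofs}

\subsection{Singular values}

To treat all spikes at once, we give each $k\le r$ a reference point $\theta_k$ to the right of $b$ and a resolution $\ell_k$:
\[
\Delta_k:=\max\{d_k^2-b,\ \varphi^2N^{-1/3}\},\qquad \theta_k:=b+\Delta_k,\qquad
\ell_k:=\frac{\varphi^2}{\sqrt{N\Delta_k}}\le\frac{\Delta_k}\varphi .
\]
If $k\le k^+$, then $\theta_k=d_k^2$ and $\Delta_k\asymp\delta_k\gtrsim\varphi^7N^{-1/3}$. If $k^+<k\le r$, then $\Delta_k\lesssim N^{-1/3+\epsilon_0}$.

On the disc $\mathcal B_k:=\{w:|w-\theta_k|\le\Delta_k/2\}$ we have $|\arg(w-b)|\le\pi/6$, so $\re(z-\lambda_+)\ge|z-\lambda_+|/2$ by \eqref{arg}. With \eqref{qfacts}, this shows that \eqref{out} applies on $\mathcal B_k$, and that there
\begin{equation}\label{disc}
\kappa=E-\lambda_+\asymp\Delta_k^2,\qquad |q'(w)|\asymp\Delta_k,\qquad |\eta|\asymp\Delta_k|\im w|,\qquad \psi\asymp\ell_k/\varphi .
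\end{equation}

Let $i\le r$, and let $w\in\mathcal B_i$ be real with $q(w)\notin\{\mu_1,\dots,\mu_K\}$. By Lemma \ref{lem:noise}(b) and \eqref{interlace}, $q(w)>\lambda_1\ge\mu_{r+1}$. For $k\le r$, Lemma \ref{lem:count} then says that $\mu_k>q(w)$ exactly when the $k$-th largest eigenvalue of $F^{-1}$ is positive. By \eqref{Finv} and Weyl's inequality, this eigenvalue is $(1+1/w)(d_k^2-w)+O(\ell_i/\varphi)$. Hence
\begin{equation}\label{criterion}
\mu_k>q(w)\iff d_k^2>w,\qquad\text{provided that }|d_k^2-w|\ge\ell_i/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Let $k\le r$, and choose $t\in[\ell_k/2,\ell_k]$ with $q(\theta_k\pm t)\notin\{\mu_1,\dots,\mu_K\}$. Since $d_k^2\le\theta_k$, \eqref{criterion} with $i=k$ gives $\mu_k<q(\theta_k+t)$. If $d_k^2=\theta_k$, it also gives $\mu_k>q(\theta_k-t)$. Otherwise $\Delta_k=\varphi^2N^{-1/3}=\varphi\ell_k$, and \eqref{interlace}, \eqref{gamma} and Lemma \ref{lem:noise}(b) give
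\[
\mu_k\ge\lambda_{2r}\ge\lambda_+-2\varphi N^{-2/3}\ge q(\theta_k)-O(\Delta_k^2).
\]
In both cases, by \eqref{disc},
\begin{equation}\label{location}
|\mu_k-q(\theta_k)|\lesssim\varphi\Delta_k\ell_k=\varphi^3\sqrt{\Delta_k/N}.
\end{equation}
For $k\le k^+$ this implies \eqref{val1}. For $k>k^+$ it gives $|\mu_k-\lambda_+|\lesssim\Delta_k^2\lesssim N^{-2/3+2\epsilon_0}$, which implies \eqref{val2}.
\end{proof}

To use Lemma \ref{lem:key} at $E=\mu_k$, we have to keep $\mu_k$ away from zero. Interlacing does not do this for the last $r$ indices, but Lemma \ref{lem:count} does.

\begin{lem}\label{lem:lower}
For admissible $k$, $\mu_k$ is bounded below by a positive constant depending only on $\tau$.
\end{lem}

\begin{proof}
If $k\le(1-\tau)K$, use $\mu_k\ge\lambda_{k+r}$, Lemma \ref{lem:noise}(b) and \eqref{gamma}. If $|c-1|\ge\tau$, then $\lambda_-\asymp1$. Passing to the transposed model if necessary, we may assume that $b<1$. Choose $z\in[\lambda_-/3,\lambda_-/2]\setminus\{\mu_1,\dots,\mu_K\}$. Since $q(-1)=0$ and $q(-b)=\lambda_-$, we have $w\in(-1,-b)$. By Lemma \ref{lem:noise}(b), $\lambda_K>z$, and so $\mu_K>z$ by Lemma \ref{lem:count}.
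\end{proof}

\subsection{Singular vectors}

Write $\alpha_{ik}:=\langle v_i,\tilde v_k\rangle$. Lemma \ref{lem:key} bounds $|d_i^2-w|\,|\alpha_{ik}|$, and it remains to choose $w$.

\begin{prop}\label{prop}
For every $i\le r$,
\begin{align}
|\alpha_{ik}|&\lesssim\frac{\varphi^3N^{-1/2}}{|d_i^2-\theta_k|+\ell_k}&&\text{if }k\le r,\label{top}\\
|\alpha_{ik}|&\lesssim\frac{\varphi^2N^{-1/2}}{|\delta_i|+(k/N)^{1/3}}&&\text{if $k>r$ is admissible}.\label{bulk}
\end{align}
\end{prop}

\begin{proof}
For $k\le r$, take $w=\theta_k+\ii\ell_k\in\mathcal B_k$. By \eqref{disc} and \eqref{location}, Lemma \ref{lem:key} applies and its right side is $O((\varphi\Delta_k\ell_k)^2/\Delta_k)=O(\varphi^6/N)$. This proves \eqref{top}.

For admissible $k>r$, take $z=\mu_k+\ii\eta$, where $\eta\in[\varphi/N,1]$ solves
\begin{equation}\label{eta}
N\eta\im w=\varphi^4 .
\end{equation}
A solution exists by continuity, because $\eta\le\im w\lesssim1$. By Lemma \ref{lem:lower} we may use \eqref{in}. As $\im m\asymp\im w$, it gives $\psi\lesssim\varphi^{-1}\im w$. Lemma \ref{lem:key} now yields
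\[
|d_i^2-w|^2\alpha_{ik}^2\lesssim\eta\im w=\varphi^4/N .
\]
Since $|\delta_i|\asymp|d_i^2-b|\le|d_i^2-w|+|w-b|$, the bound \eqref{bulk} will follow from
\begin{equation}\label{geometry}
|d_i^2-w|\ge|w-b|/2\gtrsim(k/N)^{1/3}.
\end{equation}

To prove \eqref{geometry}, put $\zeta=z-\lambda_+$, so that $|\zeta|\asymp|w-b|^2$ by \eqref{qfacts}. From $\varphi^4/N=\eta\im w\lesssim|\zeta|^{3/2}$ we get $|\zeta|\ge2\varphi N^{-2/3}$. Then $\mu_k\le\lambda_{k-r}$ and Lemma \ref{lem:noise}(b) give
\[
\re\zeta+(\lambda_+-\gamma_{k-r})\le\varphi N^{-2/3}\le|\zeta|/2 .
\]
By \eqref{gamma} this implies $|\zeta|\gtrsim(k/N)^{2/3}$, which is the second inequality in \eqref{geometry}. It also implies $\arg\zeta\ge\pi/3$, and hence $\arg(w-b)\ge\pi/6$ by \eqref{arg}. If $\re w\ge0$, then $\re w+\im w\ge|w|>b$, so $\arg(w-b)\le3\pi/4$, and therefore $|d_i^2-w|\ge\im w\ge|w-b|/2$. If $\re w<0$, then $|d_i^2-w|\ge|w|\ge|w-b|/2$.
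\end{proof}

\begin{proof}[Proof of \eqref{left} and \eqref{right}]
By transposition it suffices to prove \eqref{right}. We need two consequences of \eqref{top}:
\begin{align}
|\alpha_{ik}|&\lesssim\varphi^3N^{-1/2}/|d_i-d_k|&&\text{if }\theta_k=d_k^2\text{ and }i\ne k,\label{I}\\
|\alpha_{ik}|&\lesssim\varphi^3\delta_i^{1/2}&&\text{if }i,k\in\mathcal O.\label{II}
\end{align}
The first is immediate. For the second, if $\delta_k\le2\delta_i$ we use $N^{-1/2}/\ell_k\le\Delta_k^{1/2}\lesssim\delta_i^{1/2}$. Otherwise $|d_i-d_k|\ge\delta_i\ge N^{-1/3}$, and we use \eqref{I}.

We now estimate $\langle v_i,\mathbf P_rv_j\rangle=\sum_{k\in A}\alpha_{ik}\alpha_{jk}$ with an error $O(\varphi^6R(i,j,A,N))$. This is enough, because $N^{\epsilon_1}=\varphi^7$. By the symmetry between $i$ and $j$, there are three cases.

\smallskip
\emph{Case 1: $i,j\notin A$.} By \eqref{I}, each term is $O(\varphi^6/(N\nu_i\nu_j))$.

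\smallskip
\emph{Case 2: $i\in A$, $j\notin A$.} Let $k\in A$. If $|d_j-d_k|\ge|d_i-d_j|/2$, then \eqref{II} for $i$ and \eqref{I} for $j$ give
\[
|\alpha_{ik}\alpha_{jk}|\lesssim\varphi^6N^{-1/2}\delta_i^{1/2}/|d_i-d_j| .
\]
Otherwise $|d_i-d_k|\ge|d_i-d_j|/2\ge\nu_i/2$, and \eqref{I} gives $|\alpha_{ik}\alpha_{jk}|\lesssim\varphi^6/(N\nu_i\nu_j)$.

\smallskip
\emph{Case 3: $i,j\in A$ and $\delta_i\ge\delta_j$.} We first sum over a more convenient set. Choose $\rho\in[\Delta_i/4,\Delta_i/2]$ such that the circle $\Gamma=\{|w-d_i^2|=\rho\}\subset\mathcal B_i$ has distance at least $\Delta_i/(10r)$ from every $d_k^2$, and such that $q(d_i^2\pm\rho)\notin\{\mu_1,\dots,\mu_K\}$. This is possible, since the excluded radii have measure at most $\Delta_i/5$. Let $B=\{k\le r:|d_k^2-d_i^2|<\rho\}$. By \eqref{criterion} at $w=d_i^2\pm\rho$, the eigenvalues of $\tilde S^*\tilde S$ enclosed by $q(\Gamma)$ are exactly the $\mu_k$ with $k\in B$.

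On $\Gamma$ we have $\|(D^2-w)^{-1}\|\lesssim1/\Delta_i$ and $\psi\lesssim\ell_i/\varphi\le\Delta_i/\varphi^2$. Inverting \eqref{Finv} and using $|q'|\asymp\Delta_i$, we get
\[
F(q(w))\,q'(w)=\frac{w^2-b^2}{w(w+1)}\,(D^2-w)^{-1}+O(\ell_i/\Delta_i).
\]
The scalar factor equals $a_2(d_i)$ at $w=d_i^2$, and $\Gamma$ has length $O(\Delta_i)$. Cauchy's formula therefore gives
\begin{equation}\label{circle}
\sum_{k\in B}\alpha_{ik}\alpha_{jk}=-\frac1{2\pi\ii}\oint_\Gamma F_{ij}(q(w))\,q'(w)\,dw
=\mathbf 1(i=j)\,a_2(d_i)+O\Big(\frac{\varphi^2}{\sqrt{N\delta_i}}\Big).
\end{equation}

It remains to replace $B$ by $A$. If $k\in B\setminus A$, then $d_k^2-b\ge\Delta_i/2$, so $\theta_k=d_k^2$, and \eqref{I} gives $|\alpha_{ik}\alpha_{jk}|\lesssim\varphi^6/(N\nu_i\nu_j)$. If $k\in A\setminus B$, then $|d_i-d_k|\gtrsim\delta_i$, so \eqref{I} for $i$ and \eqref{II} for $j$ give
\[
|\alpha_{ik}\alpha_{jk}|\lesssim\varphi^6N^{-1/2}\delta_j^{1/2}/\delta_i\le\varphi^6(N\delta_i)^{-1/2}.
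\]
Since $(N\delta_i)^{-1/2}\le2R(i,j,A,N)$, these bounds and \eqref{circle} prove \eqref{right}.
\end{proof}

\begin{proof}[Proof of \eqref{non}]
For $k^+<k\le r$ we have $\Delta_k/\ell_k\le(N\Delta_k^3)^{1/2}\lesssim N^{3\epsilon_0/2}$, and hence
\[
|\delta_i|+(k/N)^{1/3}\lesssim|d_i^2-\theta_k|+\Delta_k\lesssim N^{3\epsilon_0/2}\big(|d_i^2-\theta_k|+\ell_k\big).
\]
So Proposition \ref{prop} gives, for every admissible $k>k^+$,
\[
\alpha_{ik}^2\lesssim\frac{\varphi^6N^{3\epsilon_0}}{N\big(\delta_i^2+(k/N)^{2/3}\big)} .
\]
The transposed model gives the same bound for $\langle u_i,\tilde u_k\rangle^2$. As $\varphi^7\le N^{\epsilon_0}$, this proves \eqref{non} and completes the proof of Theorem \ref{thm:vectors}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} J.~Baik, G.~Ben Arous and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33 (2005), 1643--1697.

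\bibitem{BGN} F.~Benaych-Georges and R.~R.~Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.} 111 (2012), 120--135.

\bibitem{BEKYY} A.~Bloemendal, L.~Erd\H os, A.~Knowles, H.-T.~Yau and J.~Yin. Isotropic local laws for sample covariance and generalized Wigner matrices. \emph{Electron. J. Probab.} 19 (2014), no.~33. arXiv:1308.5729.

\bibitem{BKYY} A.~Bloemendal, A.~Knowles, H.-T.~Yau and J.~Yin. On the principal components of sample covariance matrices. \emph{Probab. Theory Related Fields} 164 (2016), 459--552. arXiv:1404.0788.

\bibitem{Ding} X.~Ding. High dimensional deformed rectangular matrices with applications in matrix denoising. \emph{Bernoulli} 26 (2020), 387--417. arXiv:1702.06975.

\bibitem{DY} X.~Ding and F.~Yang. Spiked separable covariance matrices and principal components. \emph{Ann. Statist.} 49 (2021), 1113--1138. arXiv:1905.13060.

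\bibitem{Huang} J.~Huang. Mesoscopic perturbations of large random matrices. \emph{Random Matrices Theory Appl.} 7 (2018), 1850004.

\bibitem{KY13} A.~Knowles and J.~Yin. The isotropic semicircle law and deformation of Wigner matrices. \emph{Comm. Pure Appl. Math.} 66 (2013), 1663--1749.

\bibitem{KY14} A.~Knowles and J.~Yin. The outliers of a deformed Wigner matrix. \emph{Ann. Probab.} 42 (2014), 1980--2031. arXiv:1207.5619.

\bibitem{KY17} A.~Knowles and J.~Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017), 257--352. arXiv:1410.3516.

\bibitem{Shm} Y.~Shmalo. Mesoscopic rectangular spikes under subspace local laws: outlier values and singular subspaces. arXiv:2608.19594 (2026).

\bibitem{SW} P.-C.~Su and H.-T.~Wu. Data-driven optimal shrinkage of singular values under high-dimensional noise with separable covariance structure with application. arXiv:2207.03466 (2022).

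\end{thebibliography}

\end{document}
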